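\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Comp}{\mathbb K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Equivariant Lefschetz invariants by factoring the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 46L80, 55M20}

\begin{abstract}
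Let $X$ be a $G$-space that has a dual in equivariant Kasparov theory.
Emerson and Meyer attached an equivariant K-homology class to each self-map
of~$X$ and computed it for simplicial complexes and for smooth manifolds. We
give short proofs of both formulas and of the resulting Lefschetz Fixed Point
Theorem. The proofs use that any factorisation of the diagonal class computes
the invariant, whether or not it comes from a dual. The combinatorial formula
reduces to the degree of a map between spheres, and the argument applies to CW
complexes. The smooth formula reduces to a comparison of two vector fields.
\end{abstract}

\maketitle

\section{Introduction}

The Lefschetz number of a self-map can be read off from a cell decomposition
or from the fixed points. Both descriptions have equivariant versions. L\"uck
and Rosenberg~\cite{LR} treated proper cocompact actions of discrete groups by
topological methods. Emerson and Meyer~\cite{EM} allowed a locally compact
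group~$G$ and used duality in Kasparov theory to associate a class
\[
\Lef(\psi)\in\KK^G_0(C_0(X),\C)
\]
to an equivariant map $\psi\colon X\to X$. They expressed this class through
the chain map of~$\psi$ when $X$ is a simplicial complex, and through the
de~Rham operator of the fixed point set when $X$ is a manifold. Their
Lefschetz Fixed Point Theorem equates the two expressions. This article
contains shorter proofs of these three results.

In~\cite{EM}, each formula is obtained by inserting an explicit dual of~$X$
into the definition of $\Lef(\psi)$. Much less than a dual is needed for such
a computation. Once some dual is known to exist, it is enough to write the
family of point evaluations on~$X$ as a product $\theta\otimes_Q\eta$, where
$Q$ is any $G$-$C^*$-algebra and only $\theta$ depends on the point
(Lemma~\ref{lem:trace}). No duality theorem has to be proved for~$Q$, so we
may choose it to suit the problem.

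For a CW complex, we build a factorisation one skeleton at a time. The
contribution of a cell is then visibly a mapping degree. No colouring,
simplicial approximation or search for fixed points is involved. The method
of~\cite{EM} does not apply to general CW complexes, so the Fixed Point
Theorem there also requires an equivariant triangulation and the independence
of the combinatorial formula from the cell structure. We need neither.

For a manifold, we factor the diagonal class of the fixed point set~$Y$
through a neighbourhood of~$Y$ in~$X$. This expresses both $\Lef(\psi)$ and
the de~Rham class of~$Y$ as the product of a vector field with the Dirac class
of~$X$, and it remains to compare the two vector fields. This replaces three
analytic steps in~\cite{EM}: the Thom isomorphism for Clifford bundles, the
change to a complete metric on the normal bundle, and the decomposition of the
de~Rham operator of that bundle as a Kasparov product.

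Several ideas are borrowed. Computing a trace from a factorisation belongs to
the theory of traces in monoidal categories~\cite{DP,ST}, and
Lemma~\ref{lem:trace} is a variant of the statement in~\cite{Euler,Dualities}
that the invariants do not depend on the dual. Computing a fixed point index
in a neighbourhood that retracts onto the space is Dold's method~\cite{Dold}.
The algebra in \S\ref{sec:cw-factor} is modelled on the one of Kasparov and
Skandalis~\cite{KS}, as presented in~\cite{Euler}. That cellular maps lead to
diagonal matrices, and that the smooth problem may be linearised in a tube
around~$Y$, are ideas from~\cite{EM}; we prove what we use. Later work takes
other routes. Correspondences are used in~\cite{Survey}, under assumptions on
equivariant vector bundles, and in~\cite{DEM}, for compact groups. Witten
deformation is applied to the de~Rham class in~\cite{LWWX}.

Besides the formal properties of Kasparov theory and Bott periodicity, we
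quote the two results that make $\Lef(\psi)$ meaningful in the first place.
One is Kasparov's duality theorem for manifolds, stated in
\S\ref{sec:kasparov}. The other is the existence of a dual for simplicial
complexes \cite[Theorem~29]{Euler}, whose construction plays no role here.

Section~\ref{sec:duals} defines the Lefschetz invariant and proves the
factorisation formula. The three theorems are stated in
Section~\ref{sec:results}. The combinatorial formula is proved in
Section~\ref{sec:cw} and the smooth one in Section~\ref{sec:smooth}.

\section{Abstract duals and factorisations of the diagonal}
\label{sec:duals}

Groups and spaces are locally compact, Hausdorff and second countable.
$C^*$-algebras are separable and may be $\Z/2$-graded. We regard cycles for
Kasparov's group $\RKK^G_*(X;A_1,A_2)$ as equivariant families of Kasparov
cycles parametrised by~$X$, and classes in $\KK^G$ as constant families
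(see~\cite{Kas}). A bar denotes the forgetful map to
$\KK^G_*(C_0(X)\otimes A_1,C_0(X)\otimes A_2)$. The \emph{diagonal class}
\[
\Delta_X\in\RKK^G_0(X;C_0(X),\C)
\]
is the family whose member at~$x$ is evaluation at~$x$.

An \emph{abstract dual} for~$X$ consists of a $G$-$C^*$-algebra~$P$ and
$\Theta\in\RKK^G_k(X;\C,P)$ such that
\[
\PD\colon\KK^G_*(A_1\otimes P,A_2)\to\RKK^G_{*+k}(X;A_1,A_2),
\qquad f\mapsto\Theta\otimes_Pf,
\]
is bijective for all $G$-$C^*$-algebras $A_1$ and~$A_2$. Following~\cite{EM},
the \emph{Lefschetz invariant} of an equivariant map $\psi\colon X\to X$ is
\[
\Lef(\psi):=\overline\Theta\otimes_{C_0(X)\otimes P}\PD^{-1}(\psi^*\Delta_X).
\]
Like $\psi^*\Delta_X$, it is unchanged by equivariant homotopies of~$\psi$.

\begin{lemma}\label{lem:trace}
Suppose that $X$ has an abstract dual. Let $Q$ be a $G$-$C^*$-algebra, and let
$\theta\in\RKK^G_m(X;\C,Q)$ and $\eta\in\KK^G_{-m}(C_0(X)\otimes Q,\C)$
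satisfy $\theta\otimes_Q\eta=\Delta_X$. Then every equivariant map
$\psi\colon X\to X$ satisfies
\[
\Lef(\psi)=\overline{\psi^*\theta}\otimes_{C_0(X)\otimes Q}\eta.
\]
\end{lemma}

\begin{proof}
By duality, $\psi^*\theta=\Theta\otimes_Pa$ for some $a\in\KK^G_*(P,Q)$.
Since $\eta$ is a constant family,
$\psi^*\Delta_X=\psi^*\theta\otimes_Q\eta=\PD(a\otimes_Q\eta)$. Hence
\[
\Lef(\psi)=\overline\Theta\otimes_{C_0(X)\otimes P}(a\otimes_Q\eta)
=\overline{\Theta\otimes_Pa}\otimes_{C_0(X)\otimes Q}\eta.\qedhere
\]
\end{proof}

Any abstract dual provides such a factorisation, so the lemma also shows that
$\Lef(\psi)$ is independent of the dual.

\section{The three main theorems}
\label{sec:results}

\subsection{The combinatorial formula}

By a \emph{$G$-CW complex} we mean a CW complex on which $G$ acts by permuting
the open cells, such that the stabiliser of each cell is open and fixes the
cell pointwise. Let $X$ be such a complex. As $X$ is locally compact, a
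compact subset meets only finitely many closed cells. Write $X^d$ for the
$d$-skeleton and $SX$ for the set of open cells. Choose characteristic maps
$\Phi_\sigma$, defined on closed unit balls, with
$\Phi_{g\sigma}=g\Phi_\sigma$. Put $\xi_\sigma:=\Phi_\sigma(0)$; for a simplex
we take this to be the barycentre.

For an orbit $\dot\sigma\subseteq SX$, evaluation at the points $\xi_\sigma$,
$\sigma\in\dot\sigma$, represents $C_0(X)$ by compact diagonal operators on
$\ell^2(\dot\sigma)$. Let $[\xi_{\dot\sigma}]\in\KK^G_0(C_0(X),\C)$ be the
resulting class. Infinite linear combinations of these classes are formed by
direct sums of cycles. Equivalently, they are pulled back along the proper map
$\sigma\mapsto\xi_\sigma$ from
\begin{equation}\label{eq:product}
\KK^G_0(C_0(SX),\C)\cong
\prod_{\dot\sigma\in G\backslash SX}\KK^G_0(C_0(\dot\sigma),\C).
\end{equation}

\begin{theorem}\label{thm:cw}
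Let $X$ be a finite-dimensional $G$-CW complex that has an abstract dual, and
let $\psi\colon X\to X$ be equivariant. Let $(\Psi_{\sigma\tau})$ be the
matrix of the chain map of any equivariant cellular approximation of~$\psi$.
Then
\[
\Lef(\psi)=\sum_{\dot\sigma\in G\backslash SX}
(-1)^{\dim\sigma}\,\Psi_{\sigma\sigma}\,[\xi_{\dot\sigma}].
\]
\end{theorem}

The spaces in the combinatorial theorem of~\cite{EM} are finite-dimensional
coloured simplicial complexes, on which $G$ acts with open stabilisers and
preserving the colours. They are $G$-CW complexes, and they have abstract
duals by \cite[Theorem~29]{Euler}. So Theorem~\ref{thm:cw} contains that
result.

\subsection{The sign of a vector bundle automorphism}
\label{sec:sign}

Let $\nu$ be a Euclidean $G$-vector bundle over a $G$-space~$Y$. Let $A$ be an
equivariant automorphism of~$\nu$, with polar decomposition $A=T\abs A$. We
use Clifford algebras with $\xi^*=\xi$ and $\xi^2=\abs\xi^2$ for
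vectors~$\xi$. Under the double covering
$\mathrm{Pin}(\nu_y)\to\mathrm O(\nu_y)$, the map~$T_y$ has two lifts
$\pm s\in\Cliff(\nu_y)$ (see \cite[\S I.2]{LM}). They are products of unit
vectors, hence unitary and homogeneous, and they satisfy
\begin{equation}\label{eq:pin}
(-1)^{\deg s}\,s\,\xi=(T\xi)\,s\qquad\text{for }\xi\in\nu_y.
\end{equation}
These lifts span a graded equivariant real line bundle
$\sign(A)\subseteq\Cliff(\nu)$. We use the same symbol for the class of its
complexification in $\KK^G_0(C_0(Y),C_0(Y))$.

This agrees with the definition in~\cite{EM}. There one chooses a graded
equivariant spinor bundle for some sum $\nu\oplus\nu'$, with Clifford
action~$c$, and takes the line bundle of intertwiners from
$c':=c\circ(T\oplus\id)$ to~$c$. Let $\gamma$ be the grading operator. Since
$s$ graded commutes with~$\nu'$, equation~\eqref{eq:pin} shows that
$c(s)\gamma^{\deg s}$ is an intertwiner from $c$ to~$c'$. Sending each
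lift~$s$ to the inverse of this operator identifies the two graded equivariant
line bundles.

\subsection{The smooth formula}

\begin{theorem}\label{thm:smooth}
Let $G$ act continuously and isometrically on a complete Riemannian
manifold~$X$. Let $\psi\colon X\to X$ be a smooth equivariant map whose fixed
point set~$Y$ is a submanifold. Let $D_\nu\psi$ be the map induced by $D\psi$
on the normal bundle~$\nu$ of~$Y$, and assume that $\id_\nu-D_\nu\psi$ is
invertible. Then
\[
\Lef(\psi)=r_Y\otimes_{C_0(Y)}\sign(\id_\nu-D_\nu\psi)\otimes_{C_0(Y)}\Eul_Y,
\]
where $r_Y\colon C_0(X)\to C_0(Y)$ is restriction and
$\Eul_Y\in\KK^G_0(C_0(Y),\C)$ is the class of the de~Rham operator of~$Y$.
\end{theorem}

\begin{remark}
The hypothesis in~\cite{EM} is worded as follows: vectors fixed by $D\psi$ are
tangent to~$Y$. It is used there in the form that $\id_\nu-D_\nu\psi$ is
invertible. The map $(x,y)\mapsto(x+y,y)$ on~$\R^2$ shows that the two
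conditions differ, but $\sign(\id_\nu-D_\nu\psi)$ is defined only under the
second. Thus Theorem~\ref{thm:smooth} covers every case in which the formula
has a meaning.
\end{remark}

\subsection{The Lefschetz Fixed Point Theorem}

\begin{theorem}\label{thm:fixed}
Let a discrete group~$G$ act smoothly and properly on a manifold~$X$, and let
$\psi$ be a self-map as in Theorem~\textup{\ref{thm:smooth}}. For any $G$-CW
structure on~$X$ and any equivariant cellular approximation of~$\psi$, with
chain map~$\Psi$,
\[
\sum_{\dot\sigma\in G\backslash SX}
(-1)^{\dim\sigma}\,\Psi_{\sigma\sigma}\,[\xi_{\dot\sigma}]
=r_Y\otimes_{C_0(Y)}\sign(\id_\nu-D_\nu\psi)\otimes_{C_0(Y)}\Eul_Y.
\]
\end{theorem}

\begin{proof}
There is a complete invariant Riemannian metric on~$X$ (see~\cite{Kan}). So
$X$ has an abstract dual by \S\ref{sec:kasparov}. Its cells have dimension at
most $\dim X$. Both sides therefore equal $\Lef(\psi)$, by Theorems
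\ref{thm:cw} and~\ref{thm:smooth}.
\end{proof}

\section{Lefschetz invariants of cellular maps}
\label{sec:cw}

Let $X$ be a $G$-CW complex of dimension at most~$n$. Put
$V:=\R^0\times\R^1\times\dots\times\R^n$, with trivial $G$-action. We write
its points as $t=(t_0,\dots,t_n)$ and view each factor~$\R^d$ as a subspace.
Let $B\subseteq V$ be the product of the open unit balls. Functions in
$C_0(B)$ are extended by zero to~$V$.

A \emph{shear} is a continuous map $V\to V$ of the form $t\mapsto t+c(t)$,
where $c_d(t)$ depends only on $t_{d+1},\dots,t_n$. Shears form a convex set
containing the identity. Solving for $t_n,t_{n-1},\dots$ in turn shows that a
continuous family of shears has a continuous family of inverses.

\subsection{Thickening a CW complex}

The next lemma replaces the Euclidean neighbourhood in Dold's method. One
should picture a space over~$V$ with one sheet for each cell. A point $x\in X$
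has a box around it, lying over $e(x,B)$. The vector~$u$ records which sheets
contain this box, and $r_\sigma$ maps the sheet~$\sigma$ back to~$X$. We write
$\delta_\sigma$ for the basis vectors of $\ell^2(SX)$ and $u_\sigma$ for the
coordinates of~$u$.

\begin{lemma}\label{lem:thick}
There are continuous equivariant maps
\[
e\colon X\times V\to V,\qquad u\colon X\times V\to\ell^2(SX),\qquad
\rho\colon X\times V\to X
\]
and continuous maps $r_\sigma\colon V\to X$ with $r_{g\sigma}=gr_\sigma$ such
that the following hold for each cell~$\sigma$, where $d=\dim\sigma$.
\begin{enumerate}
\item[(a)] Each $e(x,\cdot)$ is a shear, each $u(x,t)$ is a real unit vector,
and $\rho$ is equivariantly homotopic to the projection $X\times V\to X$.
\item[(b)] If $t\in B$ and $u_\sigma(x,t)\ne0$, then
$r_\sigma(e(x,t))=\rho(x,t)$.
\item[(c)] If $\abs{s_d}<1$, then $r_\sigma(s)=\Phi_\sigma(s_d)$. Otherwise
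$r_\sigma(s)\in X^{d-1}$.
\item[(d)] If $t\in B$, $x\in X^d$ and $u_\sigma(x,t)\ne0$, then
$x=\Phi_\sigma(w/5)$ with $\abs w<4$, and $e(x,t)_d=t_d+w$.
\item[(e)] If $t\in B$ and $x=\Phi_\sigma(w/5)$ with $\abs{t_d+w}<1$, then
$u(x,t)=\delta_\sigma$ and $e(x,t)=t+w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$n$, starting with the empty complex for $n=-1$. Mark the
data for $X^{n-1}$ by primes and write $t=(t',t_n)$. Let $H_a$, $0\le a\le1$,
be an equivariant homotopy from the projection to~$\rho'$. For $x\in X^{n-1}$
and $\dim\tau<n$, set
\[
e(x,t):=(e'(x,t'),t_n),\quad u(x,t):=u'(x,t'),\quad
\rho(x,t):=\rho'(x,t'),\quad r_\tau(t):=r'_\tau(t').
\]

Let $\sigma$ be an $n$-cell. Put $\Phi_\sigma(y):=\Phi_\sigma(y/\abs y)$ for
$\abs y\ge1$, and $\kappa(a):=\max(0,\min(1,a))$. We define maps $E_\sigma$,
$U_\sigma$, $R_\sigma$ of $(y,t')\in\R^n\times V'$. For $\abs y\le1$, their
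values are $t'$, $\delta_\sigma$ and $\Phi_\sigma(y)$, respectively. For
$\abs y\ge1$, let $a=\kappa(\abs y-1)$, $b=\kappa(\abs y-2)$ and
\begin{align*}
E_\sigma(y,t')&:=(1-a)\,t'+a\,e'(\Phi_\sigma(y),t'),\\
U_\sigma(y,t')&:=\sqrt{1-b}\,\delta_\sigma+\sqrt b\,u'(\Phi_\sigma(y),t'),\\
R_\sigma(y,t')&:=H_a(\Phi_\sigma(y),t').
\end{align*}
As $(t',y)\mapsto(E_\sigma(y,t'),y)$ is a shear, we may define $r_\sigma$ by
\[
r_\sigma(E_\sigma(y,t'),y):=R_\sigma(y,t').
\]
For $x=\Phi_\sigma(w/5)$ with $\abs w\le5$, let $\lambda=\kappa(5-\abs w)$,
$y=w+\lambda t_n$ and
\[
e(x,t):=(E_\sigma(y,t'),\,t_n+\lambda w),\qquad
u(x,t):=U_\sigma(y,t'),\qquad \rho(x,t):=R_\sigma(y,t').
\]
If $\abs w=5$, then $\lambda=0$ and $a=b=1$, so these formulas agree with
those over~$X^{n-1}$. We have thus defined continuous equivariant maps.

The first two claims in~(a) are clear. For the third, $\rho$ is homotopic to
$(x,t)\mapsto\rho(x,0)$. A homotopy from $\id_X$ to $\rho(\cdot,0)$, with
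parameter $j\in[1,5]$, is given by $x\mapsto H_{\kappa(j-1)}(x,0)$ on
$X^{n-1}$ and by $\Phi_\sigma(y)\mapsto R_\sigma(jy,0)$, $\abs y\le1$, on the
$n$-cells.

Now let $t\in B$. If $\sigma$ is an $n$-cell and $u_\sigma(x,t)\ne0$, then
$x=\Phi_\sigma(w/5)$ with $\abs y<3$. Hence $\abs w<4$, $\lambda=1$ and
$e(x,t)=(E_\sigma(y,t'),y)$. This gives (b) and~(d) for~$\sigma$. Statements
(c) and~(e) for~$\sigma$ are read off from the formulas, since
$\abs{t_n+w}<1$ forces $\lambda=1$. For a cell~$\tau$ of lower dimension,
(c)--(e) are inherited, and so is~(b) for $x\in X^{n-1}$. Finally, suppose
that $x=\Phi_\sigma(w/5)$ lies in an $n$-cell and $u_\tau(x,t)\ne0$. Then
$b>0$, so $a=1$, and $u'_\tau(\Phi_\sigma(y),t')\ne0$. By induction,
\[
r_\tau(e(x,t))=r'_\tau\bigl(e'(\Phi_\sigma(y),t')\bigr)
=\rho'(\Phi_\sigma(y),t')=\rho(x,t).\qedhere
\]
\end{proof}

\subsection{Factoring the diagonal}
\label{sec:cw-factor}

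Let $\Comp:=\Comp(\ell^2SX)$. Let $f\in C_0(X)$ act as the multiplier $M(f)$
of $C_0(V,\Comp)$ with
\[
M(f)(s)\,\delta_\sigma:=f(r_\sigma(s))\,\delta_\sigma.
\]
Let $Q\subseteq C_0(V,\Comp)$ be the $G$-$C^*$-algebra of elements that
commute with every~$M(f)$. Then $f\otimes q\mapsto qM(f)$ is an equivariant
homomorphism
\begin{equation}\label{eq:mu}
\mu\colon C_0(X,Q)\to C_0(V,\Comp),\qquad
\mu(k)(s)\,\delta_\sigma=k(r_\sigma(s))(s)\,\delta_\sigma.
\end{equation}
Let $p(x,t)$ be the projection onto $\C\,u(x,t)$. Define a continuous
equivariant family of homomorphisms $\vartheta_x\colon C_0(B)\to C_0(V,\Comp)$
by
\begin{equation}\label{eq:vartheta}
\vartheta_x(h)\bigl(e(x,t)\bigr):=h(t)\,p(x,t).
\end{equation}
For $t\in B$, property~(b) says that $u(x,t)$ is an eigenvector of
$M(f)(e(x,t))$ with eigenvalue $f(\rho(x,t))$. So $\vartheta_x$ takes values
in~$Q$.

Let $\iota\colon C_0(B)\to C_0(V)$ be the inclusion and $m=\dim V$. Choose
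Bott classes $\beta\in\KK_m(\C,C_0(B))$ and $\alpha\in\KK_{-m}(C_0(V),\C)$
with $\beta\otimes[\iota]\otimes\alpha=1$. Using the Morita equivalence
between $\Comp$ and~$\C$, put
\[
\theta:=\beta\otimes_{C_0(B)}[\vartheta],\qquad
\eta:=[\mu]\otimes_{C_0(V)}\alpha.
\]

\begin{lemma}\label{lem:factor}
We have $\theta\otimes_Q\eta=\Delta_X$.
\end{lemma}

\begin{proof}
The homomorphism $\mu\circ(\id\otimes\vartheta_x)$ sends $h\in C_0(X\times B)$
to the function
\[
e(x,t)\mapsto h(\rho(x,t),t)\,p(x,t).
\]
The section~$u$ trivialises the range of~$p$ equivariantly, so the factor
$p(x,t)$ may be dropped. By~(a), we may then deform $\rho(x,t)$ to~$x$, and
$e(x,\cdot)$ through shears to the identity. This is a homotopy of families
over~$X$; it respects vanishing at infinity because
$(x,t)\mapsto(x,\rho(x,t),t)$ is proper for any~$\rho$. It ends at
$\Delta_X\otimes[\iota]$. Now multiply by $\beta$ and~$\alpha$.
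\end{proof}

\subsection{Computing the invariant}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
We may assume that $\psi$ is cellular. Lemmas \ref{lem:trace}
and~\ref{lem:factor} give
$\Lef(\psi)=\beta\otimes_{C_0(B)}[\Xi]\otimes_{C_0(V)}\alpha$, where
\[
\Xi\colon C_0(X\times B)\to C_0(V,\Comp),\qquad
\Xi(h):=\mu\bigl(x\mapsto\vartheta_{\psi x}(h(x,\cdot))\bigr).
\]
By \eqref{eq:mu} and~\eqref{eq:vartheta},
\begin{equation}\label{eq:Xi}
\Xi(h)(s)\,\delta_\sigma=h(x,t)\,u_\sigma(\psi x,t)\,u(\psi x,t),
\quad\text{where }x=r_\sigma(s),\ e(\psi x,t)=s.
\end{equation}

For a $d$-cell~$\sigma$, define $f_\sigma$ on
$\Omega_\sigma:=\{y\in\R^d:\abs y<1,\ \psi\Phi_\sigma(y)\in\sigma\}$ by
\[
\psi\Phi_\sigma(y)=\Phi_\sigma(f_\sigma(y)/5).
\]
Since $\psi$ is cellular, $f_\sigma$ is a proper map from the open
set~$\Omega_\sigma$ to the open ball of radius~$5$. Its degree is
$\Psi_{\sigma\sigma}$, by the definition of the cellular chain map. We claim
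that
\begin{equation}\label{eq:diag}
\Xi(h)(s)\,\delta_\sigma
=h\bigl(\Phi_\sigma(s_d),\,s-f_\sigma(s_d)\bigr)\,\delta_\sigma,
\end{equation}
where the right side is zero for $s_d\notin\Omega_\sigma$.

Suppose that \eqref{eq:Xi} is non-zero. By~(c), $x\in X^d$, so
$\psi x\in X^d$. Then (d) gives $\psi x=\Phi_\sigma(w/5)\in\sigma$ and
$s_d=t_d+w$. As $\psi$ is cellular, $x\notin X^{d-1}$. So (c) gives
$\abs{s_d}<1$ and $x=\Phi_\sigma(s_d)$, whence $w=f_\sigma(s_d)$. Now (e)
yields~\eqref{eq:diag}. Conversely, if the right side of~\eqref{eq:diag} is
non-zero, then (c) and~(e), with $w=f_\sigma(s_d)$ and $t=s-w$, show that it
equals~\eqref{eq:Xi}. This proves the claim.

Thus $\Xi$ maps into the diagonal subalgebra $C_0(SX\times V)$. For
$a\in[0,1]$, put
\[
\Xi_a(h)(\sigma,s):=h\bigl(\Phi_\sigma(as_d),\,
(s_0,\dots,s_{d-1},\,as_d-f_\sigma(s_d),\,s_{d+1},\dots,s_n)\bigr).
\]
This vanishes unless $\abs{f_\sigma(s_d)}\le2$, which confines $s_d$ to a
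compact subset of~$\Omega_\sigma$. If $h$ has compact support, only finitely
many cells contribute. So we have an equivariant homotopy of homomorphisms
with $\Xi_1=\Xi$.

The homomorphism $\Xi_0$ first evaluates the $X$-variable at the
points~$\xi_\sigma$. Over each orbit~$\dot\sigma$, it then applies one fixed
homomorphism $C_0(B)\to C_0(V)$. The latter is induced by a map between the
one-point compactifications of $V$ and~$B$, namely $-f_\sigma$ in the
factor~$\R^d$ and the identity in the others. This map of spheres has degree
$(-1)^d\Psi_{\sigma\sigma}$, so its class is
$(-1)^d\Psi_{\sigma\sigma}[\iota]$. Multiplying by $\beta$ and~$\alpha$ and
using~\eqref{eq:product} gives the theorem.
\end{proof}

\section{Lefschetz invariants of smooth maps}
\label{sec:smooth}

Let $G$ act isometrically on a complete Riemannian manifold~$X$. All radii
below are positive continuous invariant functions bounded by~$1$. They can be
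chosen without assuming the action proper. Indeed, if an invariant function
$a\le1$ is locally bounded below by positive constants, then
$x\mapsto\frac12\inf_z(a(z)+\dist(x,z))$ is such a radius, and it is smaller
than~$a$.

\subsection{Kasparov's dual}
\label{sec:kasparov}

For open $O\subseteq X$, let $C_\tau(O)$ be the graded algebra of
$C_0$-sections of the complex Clifford bundle of $TX$ over~$O$. Vector fields
act on it by left multiplication. The operator $\mathrm d+\mathrm d^*$ on
$L^2$-forms, with vectors acting by exterior plus interior multiplication,
defines the Dirac class $D\in\KK^G_0(C_\tau(X),\C)$. Its restriction to
$C_0(X)\subseteq C_\tau(X)$ is the de~Rham class $\Eul_X$.

Fix a radius~$\varepsilon$ smaller than the injectivity radius. For $z$ in the
open ball $B(x,\varepsilon(x))$, let $v(x,z)\in T_zX$ be the final velocity of
the shortest geodesic $[0,1]\to X$ from $x$ to~$z$. The family of cycles
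\begin{equation}\label{eq:Theta}
x\mapsto\Bigl(C_\tau\bigl(B(x,\varepsilon(x))\bigr),\
v(x,\cdot)/\varepsilon(x)\Bigr)
\end{equation}
defines $\Theta\in\RKK^G_0(X;\C,C_\tau(X))$. Shrinking the radius is a
homotopy. Kasparov's theorem \cite[Theorems 4.8 and~4.9]{Kas} states that
$(C_\tau(X),\Theta)$ is an abstract dual for~$X$ and that
\begin{equation}\label{eq:kasparov}
\Theta\otimes_{C_\tau(X)}D=1\qquad\text{in }\RKK^G_0(X;\C,\C).
\end{equation}

\subsection{Lefschetz invariants of retracts}

Let $O\subseteq X$ be open and invariant, $p\colon O\to Z$ an equivariant map,
and $F$ a bounded continuous invariant vector field on~$O$. Suppose that
$(f\circ p)(1-\abs F^2)\in C_0(O)$ for all $f\in C_0(Z)$. We write
\[
[O,p,F]\in\KK^G_0(C_0(Z),C_\tau(X))
\]
for the class of the module $C_\tau(O)$ with operator~$F$, on which $f$ acts
by~$f\circ p$.

A closed invariant submanifold of~$X$ is complete, so it has an abstract dual.
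Its Lefschetz invariants can nevertheless be computed with the Dirac class
of~$X$.

\begin{proposition}\label{pro:retract}
Let $Z\subseteq X$ be a closed invariant submanifold and $p\colon N\to Z$ an
equivariant retraction of an invariant open neighbourhood. Let
$\delta\le\varepsilon$ be a radius on~$Z$ with $B(y,\delta(y))\subseteq N$ for
all $y\in Z$. For an equivariant map $\phi\colon Z\to Z$, put
\[
O:=\{z\in N:\dist(\phi pz,z)<\delta(\phi pz)\},\qquad
F(z):=v(\phi pz,z)/\delta(\phi pz).
\]
Then $\Lef(\phi)=[O,p,F]\otimes_{C_\tau(X)}D$.
\end{proposition}

\begin{proof}
Let $Q:=C_\tau(N)$, and define $\theta\in\RKK^G_0(Z;\C,Q)$
by~\eqref{eq:Theta} with radius~$\delta$. Let $\eta$ be the homomorphism
$C_0(Z)\otimes Q\to C_\tau(X)$, $f\otimes q\mapsto(f\circ p)q$, followed
by~$D$. Then $\theta\otimes_Q\eta$ is the product with~$D$ of the family
\[
y\mapsto\bigl[B(y,\delta(y)),\ p,\ v(y,\cdot)/\delta(y)\bigr].
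\]
Contracting each ball radially deforms $p$ to the constant map with value
$p(y)=y$. Hence
$\theta\otimes_Q\eta=\Delta_Z\otimes(\Theta\otimes_{C_\tau(X)}D)|_Z=\Delta_Z$
by~\eqref{eq:kasparov}. By Lemma~\ref{lem:trace}, we obtain $\Lef(\phi)$ by
restricting the cycle $\overline{\phi^*\theta}$ from $Z\times N$ to the graph
$\{(pz,z):z\in N\}$ and multiplying by~$D$. This restriction is $[O,p,F]$.
\end{proof}

For $Z=N=X$ and $\phi=\id$, we get
$\Lef(\id_X)=[X,\id,0]\otimes_{C_\tau(X)}D=\Eul_X$. This holds for every
complete manifold with an isometric action, in particular for the fixed point
set in Theorem~\ref{thm:smooth}.

\subsection{Comparing two vector fields}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $A:=\id_\nu-D_\nu\psi$, with polar decomposition $A=T\abs A$.
Proposition~\ref{pro:retract} with $Z=X$ gives
\begin{equation}\label{eq:lef-field}
\Lef(\psi)=[O,\id,F]\otimes_{C_\tau(X)}D,\qquad
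F(z)=v(\psi z,z)/\varepsilon(\psi z),
\end{equation}
where $O=\{z:\dist(\psi z,z)<\varepsilon(\psi z)\}$. The zero set of~$F$
is~$Y$.

Identify $\nu$ with $TY^\perp$. Let $N$ be an invariant tubular neighbourhood
of~$Y$ of radius at most~$\varepsilon$. Write its points as $z=\exp_y\xi$ with
$\xi\in\nu_y$, and put $\pi(z):=y$. (To obtain~$N$, take the radius so small
that the normal exponential map is regular and $y$ is the unique point of~$Y$
nearest to~$z$.) Identify $T_zX$ with $T_yX$ by parallel transport along the
normal geodesic. Then
\[
v(y,z)=\xi,\qquad v(\psi z,z)=\xi-D_y\psi(\xi)+o(\abs\xi),
\]
locally uniformly in~$y$. The normal component of $\xi-D_y\psi(\xi)$
is~$A\xi$, and $A$ is invertible. So there is a radius~$\delta$ on~$Y$,
smaller than that of~$N$, such that $B(y,\delta(y))\subseteq N$, the closed
tube $\{\abs\xi\le\delta\}$ lies in~$O$, and
\begin{equation}\label{eq:positive}
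\langle F(z),A\xi\rangle>0\qquad\text{for }0<\abs\xi\le\delta(y).
\end{equation}
Let $U$ be the open tube $\{\abs\xi<\delta\}$.
Proposition~\ref{pro:retract} with $Z=Y$ gives
\begin{equation}\label{eq:eul-field}
\Eul_Y=\Lef(\id_Y)=[U,\pi,\xi/\delta]\otimes_{C_\tau(X)}D.
\end{equation}
In view of \eqref{eq:lef-field} and~\eqref{eq:eul-field}, it remains to prove
\begin{align}
[O,\id,F]&=r_Y\otimes_{C_0(Y)}[U,\pi,T\xi/\delta],\label{eq:first}\\
[U,\pi,T\xi/\delta]&=\sign(A)\otimes_{C_0(Y)}[U,\pi,\xi/\delta].
\label{eq:second}
\end{align}

We begin with~\eqref{eq:first}. Since $X$ is complete, $Y$ is closed and
$\delta\le1$, the map
\begin{equation}\label{eq:radial}
[0,1]\times\{\abs\xi\le\delta\}\to X,\qquad(a,y,\xi)\mapsto\exp_y(a\xi),
\end{equation}
is proper. In particular, the closed tube is closed in~$X$. Let $F_1$ be the
continuous vector field on~$O$ that has the direction of~$F$, and length
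$\abs\xi/\delta$ on~$U$ and $1$ elsewhere. Then
\[
[O,\id,F]=[O,\id,F_1]=[U,\id,F_1]=r_Y\otimes_{C_0(Y)}[U,\pi,F_1].
\]
The first equality comes from the linear homotopy. The second holds because
$\abs{F_1}=1$ off~$U$, so that $F_1$ defines a homotopy over the open set
$(O\times[0,1))\cup(U\times[0,1])$. The third comes from the
homotopy~\eqref{eq:radial}. On $U\setminus Y$, the linear homotopy from $F$
to~$A\xi$ has no zeros by~\eqref{eq:positive}. The one from $A\xi$ to~$T\xi$
has none because $\abs A$ is positive and invertible. Rescaled to length
$\abs\xi/\delta$, these homotopies extend by zero over~$Y$ and join $F_1$ to
$T\xi/\delta$. This proves~\eqref{eq:first}.

The right side of~\eqref{eq:second} is represented by the module
$C_\tau(U)$ tensored on the left with the line bundle $\pi^*\sign(A)$, and the
operator
\[
s\otimes q\mapsto(-1)^{\deg s}\,s\otimes(\xi/\delta)\,q.
\]
The fibre of $\pi^*\sign(A)$ at~$z$ is spanned by a homogeneous unitary in
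$\Cliff(\nu_y)\subseteq\Cliff(T_zX)$. So $s\otimes q\mapsto sq$ is an even
equivariant unitary from this module onto $C_\tau(U)$. It commutes with
$C_0(Y)$, and by~\eqref{eq:pin} it carries the operator above
to~$T\xi/\delta$. This proves~\eqref{eq:second} and the theorem.
\end{proof}

\section{Concluding remarks}

In both computations, a dual of the space serves to define the invariant,
while a factorisation through a thickening of the space serves to evaluate it.
Neither Theorem~\ref{thm:cw} nor Theorem~\ref{thm:smooth} needs the action to
be proper or cocompact. The proof of Lemma~\ref{lem:trace} applies to any
class of the form $\theta\otimes_Q\eta$ in $\RKK^G_*(X;C_0(X),\C)$. It may
therefore also be of use for Lefschetz invariants of Kasparov morphisms that
do not come from maps.

\end{document}
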